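# Seven Pulses Are Necessary and Sufficient for Doubly Robust Parallel Control of Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** When only the phase of a shared drive can be set locally, every qubit in an array must use the same pulse areas, whatever gate it performs. We determine how many such pulses are needed to realize arbitrary site-dependent gates that are insensitive to both amplitude and detuning errors at first order. The answer is seven. We give a closed-form seven-pulse sequence of total area $6\pi$, and we prove that six pulses, of any areas, reach only a measure-zero set of gates. The sequence of Gong and Choi for this task has eleven pulses and area $12.4\pi$. With eleven pulses and area $10\pi$, we also cancel all second-order errors, including the mixed term, for every gate and again in closed form.

---

Large arrays of optically addressed qubits are driven by a few shared beams, and the Rabi frequency and detuning inevitably vary from site to site. Gong and Choi [1] showed that composite pulses can remove both errors to first order while applying a different gate at every site, using only local control of the phase (PC), of the amplitude (AC), or of $Z$ rotations (ZC). Their doubly robust analytic sequences come from concatenation, which nests a correction for one error inside a correction for the other. This leaves open how short such a sequence can be, and what the next order costs.

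Other work does not settle these questions. Concatenated and switchback constructions treat general rotations, but only to first order [2–5]. Short trains of $\pi$ pulses correct both errors, in some cases to higher order, but they produce only NOT or phase gates [6–10]. Recent $\pi/2$ designs either optimize the areas numerically for one target [11] or stabilize only the transition probability [12].

In this work, we solve the first-order PC problem with the smallest possible number of pulses. We also reach second order with less area than Ref. [1] needs for first order (Table I). The constructions rest on an exact identity that turns error cancellation into the closure of two planar polygons. The lower bound allows arbitrary areas and does not rely on counting parameters.

**Parallel Unitaries under Phase Control—** We use the model of Ref. [1]. An ideal pulse is $[\theta]_\phi=e^{-i\theta\sigma_\phi/2}$, with $\theta>0$ and $\sigma_\phi=\sigma_x\cos\phi+\sigma_y\sin\phi$. Under amplitude error $\epsilon$ and detuning $\delta$, it becomes

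$$\exp\!\big[-\tfrac{i\theta}{2}(1+\epsilon)(\sigma_\phi+\delta\sigma_z)\big].$$

Nothing below changes if the factor $1+\epsilon$ multiplies only $\sigma_\phi$. The errors are static and may differ between sites. Pulses are applied back to back, with shared areas and site-dependent phases. A sequence implements $U$ *to order $n$* if it equals $U+O\big((|\epsilon|+|\delta|)^{n+1}\big)$.

Let $X,Y,Z$ denote rotations about the Bloch axes. Every element of SU(2) has the form [1,13]

$$U(\alpha,\beta,\gamma)=[\pi/2]_\alpha\,[\pi]_{(\alpha+\gamma-\beta)/2}\,[\pi/2]_\gamma=Z(\alpha)Y(\beta)Z(2\pi-\gamma),\tag{1}$$

with $0\le\beta\le\pi$.

**Designing Doubly Robust Sequences—** We replace the central pulse of Eq. (1) by an odd number $m$ of $\pi$ pulses:

$$[\pi/2]_{\phi_{m+1}}[\pi]_{\phi_m}\cdots[\pi]_{\phi_1}[\pi/2]_{\phi_0}.\tag{2}$$

Torosov and Vitanov used these areas to protect transition probabilities against amplitude error [14]. Here they will protect the whole gate against both errors.

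*Error polygons—* Define the toggling-frame phases [15] by $\psi_0=\phi_0$ and $\psi_{j+1}-\psi_j=(-1)^j(\phi_{j+1}-\phi_j)$. Set $e_j=e^{i\psi_j}$ for the $\pi$ pulses and $e_j=\tfrac12e^{i\psi_j}$ for the two end pulses. For complex $x$, let $R(x)=\exp[-\tfrac i2(\sigma_x\operatorname{Re}x+\sigma_y\operatorname{Im}x)]$.

**Lemma 1.** *There are complex numbers $u,v$, depending only on the errors, with $|u|=|v|$ and $u=\pi\epsilon/2-i\delta$ to first order, such that the faulty sequence (2) equals exactly*

$$[\pi/2]_{\phi_{m+1}}[\pi]_{\phi_m}\cdots[\pi]_{\phi_1}\;E\;[\pi/2]_{\phi_0},\qquad E=R(x_{m+1})\cdots R(x_0).$$

*Here $x_j=2ue_j$ for even $j$ and $x_j=2ve_j$ for odd $j$.*

All proofs are in the Supplemental Material (SM). By Lemma 1, the first-order error vanishes if the even and odd vectors each form a closed polygon:

$$\sum_{j\text{ even}}e_j=\sum_{j\text{ odd}}e_j=0.\tag{3}$$

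For trains of $\pi$ pulses this criterion is known [7,8]. Lemma 1 extends it to the end pulses, whose relative angle sets $\beta$. Given Eq. (3), the second-order error vanishes if

$$S\equiv\sum_{\substack{j>l\\ j-l\text{ even}}}\operatorname{Im}(e_j\bar e_l)=0,\qquad M\equiv\sum_{j\text{ odd}}\ \sum_{\substack{l<j\\ l\text{ even}}}e_j\bar e_l=0.\tag{4}$$

*Reaching every target—* Equations (3) and (4) are unaffected by rotating either polygon rigidly. These two rotations supply $\alpha$ and $\gamma$. Given a solution with $\psi_0=-\psi_{m+1}=\beta/2$, we set

$$\phi_0=\gamma,\qquad\phi_{j+1}=\phi_j+(-1)^j(\psi_{j+1}-\psi_j)+\chi,\tag{5}$$

and choose $\chi$ so that $\phi_{m+1}=\alpha$.

**Results—** We call our sequences DUP1 and DUP2 (Doubly robust Unitaries under Phase control).

| Sequence | Pulses | Area | Terms cancelled |
|---|---|---|---|
| UP1 [1] | 5 | $6\pi$ | $\epsilon$ |
| UP2 [1] | 7 | $10\pi$ | $\epsilon,\epsilon^2$ |
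| SCORBUTUS [4] in Eq. (1) | 15 | $13.7\pi$ | $\epsilon,\delta$ |
| SCORE1inUP1 [1] | 11 | $12.4\pi$ | $\epsilon,\delta$ |
| **DUP1** | **7** | $6\pi$ | $\epsilon,\delta$ |
| **DUP2** | **11** | $10\pi$ | $\epsilon,\delta,\epsilon^2,\epsilon\delta,\delta^2$ |

*Table I. PC sequences for arbitrary gates. The first four rows are taken from Ref. [1].*

*Phase control—* Let $\lambda=\arccos\!\big(-\tfrac12\cos\tfrac\beta2\big)$. DUP1 has $m=5$ and

$$\psi=\big(\tfrac\beta2,\ \tfrac{2\pi}3,\ \lambda,\ 0,\ -\lambda,\ -\tfrac{2\pi}3,\ -\tfrac\beta2\big).\tag{6}$$

Its laboratory phases are $\phi_j=\gamma+j(\alpha-\gamma)/6+f_j$, where

$$f_0=f_6=0,\quad f_1=f_5=\tfrac{2\pi}3-\tfrac\beta2,\quad f_2=f_4=\tfrac{4\pi}3-\tfrac\beta2-\lambda,\quad f_3=f_2-\lambda.$$

At $\beta=0$ this is the UR6 cycle [9] cut in the middle of a pulse. At $\beta=\pi$ its inner part is a Knill pulse [6,8].

DUP2 has $m=9$ and

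$$\psi=\big(\tfrac\beta2,\ \vartheta-d,\ \xi,\ \vartheta+\eta,\ \xi+\pi,\ \vartheta+d,\ \lambda,\ \lambda+\tfrac\pi2,\ -\lambda,\ -\lambda-\tfrac\pi2,\ -\tfrac\beta2\big),\tag{7}$$

where

$$d=-\arctan\frac{\sin\beta}{5-\cos\beta},\qquad \eta=\arccos\Big(\frac{5-\cos\beta}{8\cos d}-\cos d\Big),$$

$$\vartheta=-\arg(2\cos d+e^{i\eta}),\qquad \xi=\vartheta+\eta+2\lambda-\tfrac\pi2 .$$

**Theorem 1.** *For every target $U(\alpha,\beta,\gamma)$, the sequence (2) with phases (5) implements $U$ to order one with the list (6), and to order two with the list (7).*

*Optimality—* No choice of areas allows fewer pulses than DUP1.

**Theorem 2.** *Fix any $k\le6$ positive pulse areas. The gates that can be implemented to order one by some choice of the $k$ phases form a semialgebraic subset of SU(2) of dimension at most two.*

Choosing the shared areas after seeing the targets does not help in a large array. The lists of $N$ gates reachable with six adjustable areas have dimension at most $2N+6$, which is less than $3N$ for $N\ge7$. Almost every task on seven or more qubits therefore needs seven pulses.

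*Z control—* Ideal local $Z$ rotations can supply all the phase shifts, and can also set $\alpha$ at the end. We are then free to choose $\chi$ so that the last two pulses merge. The six global pulses $(\frac\pi2,\pi,\pi,\pi,\pi,\frac{3\pi}2)$ thus give every gate to order one, and ten global pulses give order two.

At first order, the global area falls from $10.1\pi$ for SCORE1inUZ1 [1] to $6\pi$. The price is up to seven layers of local rotations instead of three.

**Gate Fidelity—** Under the depolarizing model of Ref. [1], a sequence of duration $T$ has an infidelity floor $(1-e^{-\Gamma T})/2$. Take $\Gamma=5\times10^{-5}\,\Omega$, with $\Omega$ the Rabi frequency. The floor is then $9.7\times10^{-4}$ for SCORE1inUP1, $4.7\times10^{-4}$ for DUP1, and $7.9\times10^{-4}$ for DUP2.

For every target, the coherent part of the average infidelity of DUP1 is at most $5.5\,(\pi^2\epsilon^2/4+\delta^2)^2$ at leading order (SM, Sec. II). For DUP2 it is of sixth order in the errors.

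**Discussion—** Adding detuning robustness to the amplitude-robust sequences UP1 and UP2 costs no extra pulse area. Moreover, Lemma 1 uses only that the $\pi/2$ propagator is a symmetric matrix close to $X(\pi/2)$. Theorem 1 therefore also holds for time-symmetric shaped pulses with unknown envelope distortions or light shifts, provided each $\pi$ pulse consists of two copies of the $\pi/2$ pulse.

We have not proved that the area $6\pi$ is minimal, or that second order requires eleven pulses. We do not improve the AC sequences of Ref. [1] or treat errors in the local $Z$ rotations. All results here are analytic, and we have made no numerical comparison at large errors.

## Supplemental Material

### I. Proof of Lemma 1

Let $p$ be the faulty $\pi/2$ pulse of phase zero. Since $pX(-\pi/2)$ is close to the identity, we can write

$$p=Z(\zeta)R(u)X(\pi/2)$$

with $\zeta$ and $u$ small. Expanding $p$ gives $u=\pi\epsilon/2-i\delta$ to first order.

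The Hamiltonian is a real symmetric matrix, so $p=p^T=X(\pi/2)R(\bar u)Z(\zeta)$. The faulty $\pi$ pulse is therefore

$$pp^T=Z(\zeta)X(\pi)R(2\bar u)Z(\zeta).$$

We use the form $p$ for the first pulse and the form $p^T$ for the last. A phase $\phi$ acts by conjugation with $Z(\phi)$, which sends $R(x)$ to $R(xe^{i\phi})$.

Now move all the ideal $\pi$ pulses to the left, using

$$R(x)[\pi]_\phi=[\pi]_\phi R(\bar xe^{2i\phi}),\qquad Z(\zeta)[\pi]_\phi=[\pi]_\phi Z(-\zeta).$$

The $j$th factor $R$ becomes $R(2ue_j)$ for even $j$ and $R(2\bar ue_j)$ for odd $j$. Between factors $j$ and $j+1$ stands $Z\big((-1)^j2\zeta\big)$. Because $m$ is odd, these $Z$ rotations pair up around the odd factors:

$$Z(-2\zeta)R(2\bar ue_j)Z(2\zeta)=R(2ve_j),\qquad v=\bar ue^{-2i\zeta}.\qquad\square$$

### II. Proof of Theorem 1

**The ideal gate.** Let $\mu=\phi_1-\phi_2+\dots+\phi_m$. Since $[\pi]_a[\pi]_b[\pi]_c=-[\pi]_{a-b+c}$, the inner pulses multiply to $[\pi]_\mu$ for $m=5$ and $m=9$. The alternating sum of the increments in Eq. (5) gives $2\mu-\alpha-\gamma=-\beta$. The ideal gate is thus Eq. (1).

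The actual toggling phases differ from the listed ones by a common constant, plus $\chi$ for odd $j$. It therefore suffices to check Eqs. (3) and (4) for the lists (6) and (7).

**The error expansion.** Under Eq. (3), the Baker–Campbell–Hausdorff formula gives

$$E=1+\tfrac i4\sum_{j>l}\operatorname{Im}(x_j\bar x_l)\,\sigma_z+O(|u|^3)=1+i\big[|u|^2S+2\operatorname{Im}(v\bar uM)\big]\sigma_z+O(|u|^3).\tag{S1}$$

The second equality uses $\sum_{l\text{ even}}\operatorname{sgn}(j-l)\,\bar e_l=2\sum_{l<j,\ l\text{ even}}\bar e_l$ for odd $j$.

**DUP1.** The odd vectors are the cube roots of unity. The even vectors sum to $\cos\frac\beta2+2\cos\lambda=0$. This proves order one.

Summing over the six even pairs gives the even contribution to $S$,

$$S_{\rm even}=\tfrac14\sin\beta-\sin2\lambda.\tag{S2}$$

The odd contribution is $-\sqrt3/2$, and $M=e^{-i\lambda}-\cos\frac\beta2\,e^{-2\pi i/3}$. Since $\frac\pi2\le\lambda\le\frac{2\pi}3$, we have $|S|\le\sqrt3/2$ and $|M|\le1$. The leading infidelity is thus at most $\frac23(|S|+2|M|)^2|u|^4<5.5|u|^4$.

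**DUP2.** We have $|\tan d|\le\frac14$, so the argument of the arccosine lies in $[-\frac12,0]$ and $\eta$ is well defined. Its definition gives

$$4\cos d\,(\cos d+\cos\eta)=\tfrac12(5-\cos\beta)=4\sin^2\lambda-1.\tag{S3}$$

Hence $|2\cos d+e^{i\eta}|=2\sin\lambda$, and the choice of $\vartheta$ makes $e_1+e_3+e_5=2\sin\lambda$. Also $e_7+e_9=-2\sin\lambda$, so the odd polygon closes.

The even polygon is that of DUP1 with the adjacent pair $e_4=-e_2$ inserted. It therefore closes, and Eq. (S2) still holds.

Since the odd vectors sum to zero, $e_0$ drops out of $M$, leaving

$$M=e_3\bar e_2+e_7\bar e_6+e_9(\bar e_6+\bar e_8)=ie^{-2i\lambda}+i-i(1+e^{-2i\lambda})=0.$$

It remains to compute the odd contribution to $S$. By Eq. (S3), the pairs within $\{e_1,e_3,e_5\}$ give

$$2\sin d\,(\cos\eta+\cos d)=\tfrac14(5-\cos\beta)\tan d=-\tfrac14\sin\beta .$$

The pair $(e_9,e_7)$ gives $\sin2\lambda$. The cross terms between these two groups vanish, because both groups have real sums. The total cancels Eq. (S2), so $S=0$. $\square$

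### III. Proof of Theorem 2

We cut the sequence in half and show that the errors of the two halves cannot cancel on a large enough set. We use the standard dimension theory of semialgebraic sets. We also use Chevalley's theorem that the projection of a complex variety is constructible.

#### A. Error vectors

Number the pulses in time order and write $c_j=\cos\theta_j$, $s_j=\sin\theta_j$ and $g_j=1-c_j$. Call a pulse *full* if $g_j=0$.

To first order, a faulty block of pulses equals $[1-\frac i2(\epsilon A+\delta D)\cdot\boldsymbol\sigma]$ times the ideal block, with $A,D\in\mathbb R^3$. Appending a pulse of phase zero rotates both vectors about $x$ by $\theta_j$. It then adds $(\theta_j,0,0)$ to $A$ and $(0,-g_j,s_j)$ to $D$. A common phase shift rotates both vectors about $z$.

Reversing a block and shifting its phases by $\pi$ produces its inverse at detuning $-\delta$. Cut a sequence in two, and let $A',D'$ belong to the second part reversed in this way. The sequence has order one exactly when

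$$A=A',\qquad D=-D'.\tag{S4}$$

#### B. Blocks of two and three pulses

Give pulse 1 the phase $\phi$ and pulse 2 the phase zero. Denote the vectors of this block by $A^\circ,D^\circ$, and put $G=g_2+s_1s_2$. The transverse components are

$$a\equiv A^\circ_x+iA^\circ_y=\theta_2+\theta_1(\cos\phi+ic_2\sin\phi),$$

$$b\equiv i(D^\circ_x+iD^\circ_y)=G+g_1(c_2\cos\phi+i\sin\phi).$$

With dots standing for constants, we also have

$$(A^\circ)^2=\cdots+2\theta_1\theta_2\cos\phi,\qquad (D^\circ)^2=\cdots-2g_1g_2\cos\phi,$$

$$A^\circ\!\cdot D^\circ=(\theta_1g_2+\theta_2g_1)\sin\phi,\qquad A^\circ_z=\theta_1s_2\sin\phi,\qquad D^\circ_z=\cdots-g_1s_2\cos\phi.$$

Now shift both phases by $\omega$, put $w=e^{i\omega}$, and append pulse 3 with phase zero. Then $A_x=\theta_3+\operatorname{Re}(aw)$ and $D_x=\operatorname{Im}(bw)$. The following five *invariants* are unchanged by a common phase shift:

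$$\begin{aligned}
A^2&=(A^\circ)^2+\theta_3^2+2\theta_3\operatorname{Re}(aw),\\
D^2&=(D^\circ)^2+2g_3+2s_3D^\circ_z-2g_3\operatorname{Re}(bw),\\
A\cdot D&=A^\circ\!\cdot D^\circ+s_3A^\circ_z+\theta_3\operatorname{Im}(bw)+g_3\operatorname{Im}(aw),\\
A_z&=c_3A^\circ_z+s_3\operatorname{Im}(aw),\\
D_z&=s_3+c_3D^\circ_z-s_3\operatorname{Re}(bw).
\end{aligned}\tag{S5}$$

They are Laurent polynomials in $t=e^{i\phi}$ and $w$, and we extend them to complex $t,w$ as such. For example, $\operatorname{Re}(aw)$ means $\frac12[a(t)w+a(1/t)/w]$.

**Lemma 2.** *Suppose pulses 1 and 2 are not both full. Then:*

1. *The functions $a$ and $b$ of $\phi$ are linearly independent and have no common real zero.*
2. *The equations $A_x=D_x=0$ have finitely many real solutions $(\phi,\omega)$.*
3. *The polynomials $A^2$ and $A\cdot D$ are algebraically independent.*
4. *If $s_3\ne0$, each value of the five invariants is taken at finitely many real $(\phi,\omega)$.*

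*Proof.* (1) Clearly $a\not\equiv0$. If $b=\kappa a$, then $g_1c_2=\kappa\theta_1$, $g_1=\kappa\theta_1c_2$ and $G=\kappa\theta_2$. If $g_1=0$, these force $g_2=0$. Otherwise $c_2=\pm1$, and $G$ must be nonzero with the sign of $c_2$. But $G=0$ for $c_2=1$, and $G=2$ for $c_2=-1$.

Next consider a common zero. If $g_1=0$, then $b=g_2\neq0$. Otherwise $a=b=0$ requires $\phi=\pi$ and $\theta_1=\theta_2$, where $b=2g_1\ne0$.

(2) The equations imply $[\operatorname{Re}(a\bar b)]^2=\theta_3^2|b|^2$. With $C=\cos\phi$, this reads

$$\big[\theta_2G+\theta_1g_1c_2+(\theta_1G+\theta_2g_1c_2)C\big]^2=\theta_3^2\big[G^2+g_1^2+2Gg_1c_2C-g_1^2s_2^2C^2\big].$$

Suppose this is an identity in $C$. The quadratic terms force $g_1s_2=0$ and $\theta_1G+\theta_2g_1c_2=0$. The linear terms then force $Gg_1c_2=0$. Together these give $g_1=g_2=0$, which is excluded. So finitely many $\phi$ occur. For each of them, $\operatorname{Re}(aw)=-\theta_3$ allows at most two values of $\omega$.

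(3) As $w\to\infty$, the ratio $A\cdot D/A^2$ tends to $(\theta_3b+g_3a)/(2i\theta_3a)$. By part 1, this limit is not constant in $t$. A polynomial relation would confine it to finitely many values.

(4) Otherwise the invariants are constant along an arc. If $\phi$ were constant on the arc, then $A^2$ and $D_z$ would force $a=b=0$, contrary to part 1. So $\phi$ varies, and the constancy of $A^2$ and $A_z$ gives

$$\operatorname{Re}(aw)=C_1-\frac{\theta_1\theta_2}{\theta_3}\cos\phi,\qquad \operatorname{Im}(aw)=C_2-\frac{\theta_1s_2c_3}{s_3}\sin\phi.\tag{S6}$$

The squares of these expressions sum to $|a|^2$. Comparing the coefficients of $\cos2\phi$ gives $\theta_2|s_3|=\theta_3|s_2|$. In particular, $s_2\neq0$.

Equation (S5) also gives

$$s_3D^2-2g_3D_z=\cdots-2g_1(s_3g_2+g_3s_2)\cos\phi .$$

So either $g_1=0$ or $\tan\frac{\theta_2}2=-\tan\frac{\theta_3}2$. The second option gives $s_2=-s_3$, hence $\theta_2=\theta_3$, hence $s_3=0$. This is impossible.

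If $g_1=0$, then $b=g_2\neq0$, and the constancy of $D_z$ fixes $\omega$. Equation (S6) then requires $\omega=\pi$ and $\theta_2=\theta_3$. But now $A\cdot D=2\theta_1g_2\sin\phi$ is not constant. $\square$

#### C. Reduction to six pulses with at most one full pulse

Splitting a pulse into two can only enlarge the set of reachable gates, so we may take $k=6$.

Full pulses affect neither $D$ nor, up to sign, the ideal gate. Suppose at most four pulses are not full. Discard the full ones and split the others until there are exactly four, none of them full. (If no pulse remains, the gate is $\pm1$.)

Cut these four in the middle and impose only $D=-D'$. Given the two phases of the first half, $(D')^2$ fixes the relative phase of the second half up to sign. The common phase of the second half is then fixed too, unless $D$ is parallel to $z$. That exception requires $\sin\phi=0$ and leaves one free phase in each half. The solution set therefore has dimension at most two, and so does its set of gates.

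From now on, at most one of the six pulses is full. We cut after pulse 3, so the primed block has areas $(\theta_1',\theta_2',\theta_3')=(\theta_6,\theta_5,\theta_4)$. Lemma 2 applies to both halves. Suppose, for contradiction, that the solutions of Eq. (S4) have dimension at least three. They then have dimension at least two modulo a common phase.

#### D. A central pulse is not a multiple of $\pi$

By the symmetry of Eq. (S4), we may assume $s_3\ne0$.

By Lemma 2(2), solutions with vanishing transverse components have dimension at most one modulo a common phase. For all other solutions, $(\phi,\omega,\phi',\omega')$ determines the relative phase of the two halves. These quadruples therefore form a set of dimension at least two.

By Lemma 2(4), their projection to $(\phi',\omega')$ is two-dimensional. By Lemma 2(3), so is the set of values of the invariants. Hence the projection to $(\phi,\omega)$ is two-dimensional as well.

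Chevalley's theorem now shows that for all complex $(t,w)$ outside a proper algebraic subset, some $(t',w')\in(\mathbb C^*)^2$ satisfies

$$A'^2=A^2,\qquad D'^2=D^2,\qquad A'_z=A_z,\qquad D'_z=-D_z .$$

We examine these solutions at infinity, in the spirit of the bond theory of linkages [16]. By Lemma 2(1), we can fix a generic $t$ such that $a(t)b(t)\ne0$ and

$$\kappa\equiv ib(t)/a(t)\notin\{\pm ig'_1/\theta'_1,\ \pm ig'_2/\theta'_2\}.$$

Let $w\to\infty$, passing to a subsequence along which $t'$ and $w'$ converge on the Riemann sphere. By Eq. (S5), both $A'_z$ and $D'_z$ diverge, and

$$\frac{D'_z}{A'_z}\to\kappa,\qquad\frac{A'^2}{A'_z}\to\frac{2i\theta_3}{s_3},\qquad\frac{D'^2}{D'_z}\to-\frac{2g_3}{s_3}.\tag{S7}$$

*Suppose $t'$ has a finite nonzero limit.* Then $s_4\neq0$, and $w'$ tends to $0$ or $\infty$. By Eq. (S5) for the primed block, the last two ratios in Eq. (S7) tend to $\pm2i\theta_4/s_4$ and $2g_4/s_4$. The second limit gives $\tan\frac{\theta_4}2=-\tan\frac{\theta_3}2$, so $s_4=-s_3$. The first then gives $\theta_4=\theta_3$. This contradicts $s_3\ne0$.

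*Suppose $t'\to\infty$.* This also covers $t'\to0$, because inverting both $t'$ and $w'$ changes only the signs of $A'_z$ and $A'\cdot D'$. Put $W=|w'|+1/|w'|$. The coefficients of $t'$ in $A'_z$ and $D'_z$ are $\theta'_1h/2i$ and $-g'_1h/2$, where

$$h=c'_3s'_2+\tfrac12s'_3\big[(1+c'_2)w'-(1-c'_2)/w'\big].$$

These terms cancel in $B=\theta'_1D'_z+ig'_1A'_z$. Thus $B=O(W)$, and $B$ is bounded if $s'_3=0$. Our choice of $\kappa$ gives $A'_z=O(B)$. It follows that $s'_3\neq0$, $W\to\infty$ and $t'h=O(W)$.

Hence $h=o(W)$. This is possible only if $c'_2=1$ and $w'\to0$, or if $c'_2=-1$ and $w'\to\infty$. In both cases $h=O(1/W)$, and the coefficient of $t'$ in $A'^2$ tends to $\theta'_1\theta'_2\neq0$.

By Eq. (S7), $A'^2=O(W)$, so $t'=O(W)$ and $t'h=O(1)$. All terms of $A'_z$ and $D'_z$ containing $t'^{\pm1}$ are then $o(W)$. The remaining terms give $\kappa=\pm ig'_2/\theta'_2$, which we excluded.

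#### E. Both central pulses are multiples of $\pi$

Now $s_3=s_4=0$. Let $P(\phi)=(a,b)$ if pulse 3 is full, and $P(\phi)=(\bar a,-\bar b)$ otherwise. Define $P'(\phi')$ in the same way for the primed block, but with its second entry negated. The transverse part of Eq. (S4) becomes

$$P(\phi)\,e+(\theta_3,g_3)\,u_3=P'(\phi')\,e'+(\theta_4,-g_4)\,u_4.\tag{S8}$$

The unit complex numbers $e,e',u_3,u_4$ parametrize the four remaining phases.

*Suppose $s_2$ or $s_5$ is nonzero.* The vectors $(\theta_3,g_3)$ and $(\theta_4,-g_4)$ are independent, since $g_3+g_4>0$. Solving Eq. (S8) gives

$$u_j=\ell_j(P)e-\ell_j(P')e',\qquad j=3,4,$$

for two independent linear forms $\ell_j$. Modulo a common phase, solutions are thus labelled by $(\phi,\phi',e'/e)$.

The equation $A_z=A'_z$ confines $(\phi,\phi')$ to a curve. A two-dimensional solution set must therefore contain an arc of this curve over which $e'/e$ varies freely in an interval. The conditions $|u_j|=1$ then force $\ell_j(P)\ell_j(P')=0$ along the arc.

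One of $\phi,\phi'$ varies along the arc, say $\phi$. By Lemma 2(1), each $\ell_j(P)$ has only finitely many zeros. Hence $P'=0$ at a real $\phi'$, again contradicting Lemma 2(1).

*Suppose $s_2=s_5=0$.* Then $(a,b)=(\theta_2,g_2)+(\theta_1,c_2g_1)\,t^{c_2}$, and similarly for the primed block. After relabelling, Eq. (S8) takes the form

$$\sum_{j=1}^6(\theta_j,q_j)\,u_j=0.\tag{S9}$$

Here the $u_j$ are six free unit complex numbers, and $q_j=\pm g_j$. The signs alternate along the pulses that are not full. So at most three $q_j$ are positive, at most three are negative, and at most one is zero.

On a three-dimensional smooth piece of the solution set, the differential of Eq. (S9) has real rank at most three. It is therefore not onto $\mathbb C^2$. At each point of the piece there are $\mu,\nu\in\mathbb C$, not both zero, such that

$$(\mu\theta_j+\nu q_j)\,\bar u_j\in\mathbb R\quad\text{for all }j.$$

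We show that the solutions with this property have dimension at most two.

If $\mu$ and $\nu$ are dependent over $\mathbb R$, then $\mu\theta_j+\nu q_j$ vanishes for at most three indices, since these share one ratio $q_j/\theta_j$. All other $u_j$ lie on a common line, which accounts for one parameter. The at most three exceptional unit vectors have a prescribed weighted sum, which leaves at most one more.

Otherwise $\tau=\nu/\mu$ is not real, and

$$u_j=\pm\frac{\mu}{|\mu|}\,\frac{\theta_j+\tau q_j}{|\theta_j+\tau q_j|}.$$

This formula has three real parameters. To obtain a three-dimensional set, Eq. (S9) must hold on an open set of $\tau$ for some fixed choice of signs. Adding $\bar\tau$ times its second component to its first gives

$$\sum_j\pm|\theta_j+\tau q_j|=0.$$

This identity extends to a half-plane by real analyticity, and to real $\tau$ by continuity. On the real line, distinct nonzero ratios $q_j/\theta_j$ produce kinks at distinct points. The terms with each ratio must therefore cancel among themselves, so every ratio is shared by at least two pulses.

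Given the signs of the $q_j$, only two ratios can then occur. Vectors $u_j$ with the same ratio agree up to sign, so the dimension is at most two.

Every case contradicts the assumption made in Sec. III C. The solutions of Eq. (S4) have dimension at most two, and so does their image in SU(2). $\square$
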